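# The Optimal Differentially Private Kalman Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Ny and Pappas posed the problem of steady-state Kalman filtering under differential privacy. Their designs, and later ones, optimize within a fixed architecture. We determine the optimum over all causal mechanisms, including nonlinear, time-varying and adaptive ones. Every such mechanism is dominated, in both error and privacy, by a random mixture of time-invariant linear filters with stationary Gaussian noise. One filter, given by a convex program, is exactly optimal under Gaussian and zero-concentrated differential privacy. It is also exactly optimal under $(\varepsilon,\delta)$-differential privacy under an explicit condition that holds for every $\varepsilon>0$ once $\delta$ is small. Finite semidefinite programs approximate it at an explicit rate. With $n$ participants, its mean squared error can be smaller than that of the previous designs by a factor arbitrarily close to $n$.

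## 1. The problem and previous results

We use the model of Le Ny and Pappas [1]. There are $n$ independent participants, and
$$x_{i,t+1}=A_ix_{i,t}+B_iw_{i,t},\qquad y_{i,t}=C_ix_{i,t}+D_iw_{i,t},\qquad z_t=\sum_{i=1}^nL_ix_{i,t}\in\mathbb R^q .$$
Each $w_i$ is standard white Gaussian noise, independent of the Gaussian initial state $x_{i,0}$. Means are public, so we take them to be zero. As in [1], $D_i$ has full row rank, $B_iD_i^\top=0$, $(A_i,C_i)$ is detectable and $(A_i,B_i)$ is stabilizable. The $A_i$ may be unstable. Write $y_t\in\mathbb R^p$ for the stacked measurements.

Fix matrices $E_i$. Two measurement sequences are *adjacent* if they differ for only one participant $i$, and
$$y_i'=y_i+E_iu,\qquad \sum_t|u_t|^2\le1 .$$
The choice $E_i=\rho_iC_iT_i$, with $T_i$ a coordinate selection matrix, gives the state adjacency of [1]. The choice $E_i=\rho_iI$ gives the adjacency of [3].

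A *causal mechanism* $\mathcal M$ releases at time $t$ a measurable function $s_t$ of $y_0,\dots,y_t$ and an independent random seed. It is $(\varepsilon,\delta)$-DP if
$$\Pr(\mathcal M(y')\in\mathcal A)\le e^\varepsilon\Pr(\mathcal M(y)\in\mathcal A)+\delta$$
for all adjacent $y,y'$ and all measurable sets $\mathcal A$ of output sequences. This is the standard definition, used in [2, 3]. Put
$$\operatorname{MSE}(\mathcal M)=\liminf_{T\to\infty}\frac1T\sum_{t<T}\mathbb E|z_t-s_t|^2,\qquad V(\varepsilon,\delta)=\inf_{\mathcal M\text{ causal, }(\varepsilon,\delta)\text{-DP}}\operatorname{MSE}(\mathcal M).$$
Let $V_0$ be the steady-state error of the non-private Kalman filter.

**Previous designs.**

- The main results of [1] (Theorems 4–6; see also [2]) add white output noise proportional to an $\mathcal H_\infty$ norm. They redesign the filter using sufficient linear matrix inequalities. Input perturbation is also considered.
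- Degue and Le Ny [3] apply a static aggregation matrix, add white noise, and run a Kalman filter. They find the best static matrix by semidefinite programming. This class contains input perturbation.
- The exact Gaussian noise calibration of Balle and Wang [4] improves both approaches.

Dynamic prefilters have been optimized for event streams [2, 6, 7], which use a different adjacency relation.

**Previous lower bounds.** Yazdani and Hale [5] bound the error of Kalman filtering after input perturbation. For static queries, Gaussian noise is asymptotically optimal among *additive-noise* mechanisms. Dong, Su and Zhang [8] proved this for a class of noises, and Wei, Bienstock and Polychroniadou [9] proved it for all additive noises and small $\delta$. Nikolov and Tang [10] proved near-optimality of correlated Gaussian noise among *unbiased* mechanisms. These results do not determine $V(\varepsilon,\delta)$, since a good private filter is biased and could be nonlinear. I know of no earlier matching lower bound for this problem over all causal mechanisms.

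## 2. New results

### Notation

We identify real sequences with their Fourier transforms, so all matrix functions of frequency satisfy $A(-\omega)=\overline{A(\omega)}$. An unmarked integral is over the circle with measure $d\omega/2\pi$. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the $\ell^2$ or $L^2$ norm, and $\|\cdot\|_\infty$ for the $\mathcal H_\infty$ norm. The space $\mathcal H_2$ consists of the causal square-summable impulse responses.

The steady-state Kalman filter of participant $i$ gives two stable causal rational filters. The filter $K_i$ maps $y_i$ to the estimate of $L_ix_i$. The filter $M_i$ maps $y_i$ to the innovations, normalized to unit covariance. Put
$$K=[K_1\ \cdots\ K_n],\qquad M=\operatorname{diag}(M_i),\qquad G_i=K_iE_i,\qquad N_i=M_iE_i .$$

A *design* $\theta$ consists of a filter $X=[X_1\ \cdots\ X_n]\in\mathcal H_2^{q\times p}$ and the covariance sequence of a centered stationary Gaussian process $v$, independent of the data. It releases
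$$s=(K+XM)y+v. \tag{1}$$
Its *cost* is $c(\theta)=\|X\|^2+\mathbb E|v_0|^2$.

Changing $y_i$ by $E_iu$ shifts the output (1) by $F_iu$, where
$$F_i=G_i+X_iN_i .$$
For $u\in\ell^2(\mathbb Z)$, the squared size of this shift relative to the noise is
$$I_\theta(i,u)=\sup_a\big\{2\langle a,F_iu\rangle-\operatorname{Var}\langle a,v\rangle\big\}\in[0,\infty]. \tag{2}$$
The supremum is over finitely supported $a:\mathbb Z\to\mathbb Q^q$. Thus $I_\theta(i,u)$ is measurable in $\theta$ and lower semicontinuous in $u$.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Define
$$g_\varepsilon(m)=\Phi\Big(\frac{\sqrt m}2-\frac\varepsilon{\sqrt m}\Big)-e^\varepsilon\Phi\Big(-\frac{\sqrt m}2-\frac\varepsilon{\sqrt m}\Big),\qquad g_\varepsilon(0)=0,\quad g_\varepsilon(\infty)=1 .$$
By the Neyman–Pearson lemma, $g_\varepsilon(m)$ is the maximum over $\mathcal A$ of $\mathcal N(\sqrt m,1)(\mathcal A)-e^\varepsilon\mathcal N(0,1)(\mathcal A)$; see [4]. Differentiation gives
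$$g_\varepsilon'(m)=\frac{\varphi(\varepsilon/\sqrt m-\sqrt m/2)}{2\sqrt m}. \tag{3}$$

A *random design* is drawn once, independently of the data, and then used for all time. Call it *$(\varepsilon,\delta)$-admissible* if
$$\mathbb E\,g_\varepsilon(I_\theta(i,u))\le\delta\quad\text{for all } i\text{ and all }\|u\|\le1. \tag{4}$$

### The structure of optimal mechanisms

**Theorem 1.** Let $\mathcal M$ be a causal mechanism with finite MSE. There is a random design $\theta$ with
$$V_0+\mathbb E\,c(\theta)\le\operatorname{MSE}(\mathcal M)$$
that is $(\varepsilon,\delta)$-admissible for every pair $(\varepsilon,\delta)$ for which $\mathcal M$ is DP. Moreover, for all $\varepsilon\ge0$ and $0\le\delta<1$,
$$V(\varepsilon,\delta)=V_0+\inf\{\mathbb E\,c(\theta):\theta\text{ is }(\varepsilon,\delta)\text{-admissible}\},$$
and the infimum is attained when it is finite.

### The optimal filter

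For $\mu>0$, consider the convex program
$$\Delta(\mu)=\min_{X\in\mathcal H_2,\ \Psi}\Big\{\|X\|^2+\int\operatorname{tr}\Psi\ :\ \Psi(\omega)\succeq\mu^{-2}F_i(\omega)F_i(\omega)^*\ \text{ a.e., for all }i\Big\}. \tag{P}$$
A feasible pair defines a design whose noise has spectral density $\Psi$.

For scalar $z$, the noise term of (P) is $\mu^{-2}\int\max_i|F_i(\omega)|^2$. The corresponding term in [1] is proportional to $\sup_\omega\max_i|F_i(\omega)|^2$.

We will show that the minimum in (P) is attained and that
$$\Delta(\mu)=\max_{\substack{\Lambda_i(\omega)\succeq0\\ \sum_i\Lambda_i(\omega)=I}}\ \sum_{i=1}^n\ \min_{X_i\in\mathcal H_2}\Big\{\|X_i\|^2+\mu^{-2}\int\operatorname{tr}(F_i^*\Lambda_iF_i)\Big\}. \tag{D}$$
Fix a maximizer $\Lambda$, and let $\Delta_i$ be the $i$-th minimum. When $\Delta_i>0$, let $\alpha_i\in[0,1]$ be the fraction of $\Delta_i$ contributed by the second term at the minimizer. Finally, put
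$$\nu=\max_i\|N_i\|_\infty .$$

A mechanism is *$\mu$-GDP* [12] if it is $(\varepsilon,g_\varepsilon(\mu^2))$-DP for all $\varepsilon\ge0$. It is *$\frac{\mu^2}2$-zCDP* [13] if its output laws on adjacent inputs have Rényi divergence at most $a\mu^2/2$ at every order $a>1$.

**Theorem 2.**

**(a)** The minimum MSE over all causal $\mu$-GDP mechanisms is $V_0+\Delta(\mu)$, and a minimizer of (P) attains it. The same holds for $\frac{\mu^2}2$-zCDP.

**(b)** Let $\varepsilon>0$ and $0<\delta<1$. Define $\mu$ by $g_\varepsilon(\mu^2)=\delta$, and put
$$\lambda=\frac{\varphi(\varepsilon/\mu-\mu/2)}{2\mu(1-\delta)} .$$
Suppose that $\varepsilon\ge1$ or $\lambda\le1/8$. Then, for every system,
$$(1-\delta)\,\Delta(\mu)\le V(\varepsilon,\delta)-V_0\le\Delta(\mu). \tag{5}$$
If also $\lambda(\mu^2+\nu^2)\le1$, or more generally if $\alpha_i\ge\lambda\mu^2$ whenever $\Delta_i>0$, then
$$\boxed{V(\varepsilon,\delta)=V_0+\Delta(\mu).} \tag{6}$$

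**(c)** The factor $1-\delta$ in (5) cannot be increased. Whenever $\nu>0$ and $\lambda(\mu^2+\nu^2)>1$, there is a system with that value of $\nu$ for which (6) fails.

For fixed $\varepsilon>0$, both $\mu$ and $\lambda$ tend to zero with $\delta$. Hence (6) holds for all $\delta\le\delta_0(\varepsilon,\nu)$.

In steady state, the white innovations are the sum of $M_iD_iw_i$ and an uncorrelated process. Thus $M_iD_iD_i^\top M_i^*\preceq I$, and
$$\nu\le\max_i\|(D_iD_i^\top)^{-1/2}E_i\|_{\rm op}.$$
So $\delta_0$ can be chosen independently of $n$ and of the dynamics. For example, $\varepsilon=1$ and $\delta=10^{-5}$ give $\lambda\approx1.16\cdot10^{-3}$, which covers every system with $\nu\le29$.

When $\varepsilon<1$ and $\lambda>1/8$, Theorem 1 still characterizes $V$, but we do not claim the lower bound in (5).

### Computation and the gain over earlier designs

Let $\Delta^{(k)}$ be the value of (P) when $X$ has lags $0,\dots,k$ only and $\Psi$ is a trigonometric polynomial of degree at most $k$. The noise is then a moving average of order $k$. Put
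$$\Gamma_i=\begin{bmatrix}G_i\\N_i\end{bmatrix},\qquad \ell=\max_i\sum_{j\ge1}j\,\|\Gamma_{i,j}\|_{\rm op}<\infty,$$
where $\Gamma_{i,j}$ is the impulse response of $\Gamma_i$ at lag $j$.

**Theorem 3.** The number $\Delta^{(k)}$ is the value of a semidefinite program whose size is polynomial in $n$, $k$ and the dimensions, and
$$\sqrt{\Delta(\mu)}\le\sqrt{\Delta^{(k)}}\le\sqrt{\Delta(\mu)}+\frac{\pi\ell\sqrt{q(1+\Delta(\mu))}}{\mu(k+2)} .$$

The mechanisms of [1] and [3] are $\mu$-GDP, even after the exact calibration of [4]. By Theorem 2(a), the design (P) is never worse than they are. It can be much better.

**Theorem 4.** For every $n$ and every $c<n$, there is a system with $n$ participants and scalar $z$ on which both of the following have MSE at least $c\,(V_0+\Delta(\mu))$, even with exact calibration:

- white output perturbation after any time-invariant linear filter, as in [1];
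- any static aggregation followed by white noise and any estimator, as in [3].

**Sources of the ideas.** The proof of Theorem 1 spreads one perturbation over a long horizon using a random sequence, and then correlates the output with that sequence. This is in the spirit of spread-spectrum detection and of fingerprinting lower bounds [11]. The change of measure is the argument behind Le Cam's third lemma. For additive noise, Gaussian scale mixtures and a supporting-line argument appear in [9]. The constraint in (P) is a frequency-by-frequency form of the enclosing-ellipsoid condition in [10].

## 3. Preliminaries

Let $\bar z_t=\mathbb E[z_t\mid y_0,\dots,y_t]$. Write $\bar z=\tilde Ky$ and $\xi=\tilde My$ for the estimate and the normalized innovations of the time-varying Kalman filter.

Under our assumptions, the Riccati recursion converges from every initial covariance, and the limiting filter is exponentially stable [14, §4.4]. We use three standard consequences.

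**(K1)** The process $\xi$ is standard white Gaussian noise, and $\tilde M$ is causal and invertible on every finite horizon. The kernels $\tilde M(t,t-k)$ and $\tilde K(t,t-k)$ decay exponentially in $k$, uniformly in $t$. As $t\to\infty$, they converge to the impulse responses of $M$ and $K$ at lag $k$.

**(K2)** For every causal mechanism,
$$\mathbb E|z_t-s_t|^2=\mathbb E|z_t-\bar z_t|^2+\mathbb E|s_t-\bar z_t|^2,$$
and the first term tends to $V_0$. Taking $s=Ky$ gives $\mathbb E|(Ky)_t-\bar z_t|^2\to0$.

**(K3)** The process $My$ is standard white noise plus a transient that decays exponentially in mean square. To see this, compare with the same system started from the steady-state prediction covariance.

**Lemma 5.** An $(\varepsilon,\delta)$-admissible random design is $(\varepsilon,\delta)$-DP. If $\mathbb E\,c(\theta)<\infty$, its MSE is $V_0+\mathbb E\,c(\theta)$.

*Proof.* Condition on $\theta$. On a finite horizon, the outputs for adjacent inputs are Gaussian with equal covariance. By (2), the squared Mahalanobis distance between their means is at most $I_\theta(i,u)$. Hence
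$$\Pr(s'\in\mathcal A\mid\theta)-e^\varepsilon\Pr(s\in\mathcal A\mid\theta)\le g_\varepsilon(I_\theta(i,u))$$
for cylinder sets, and by approximation for all measurable sets. Averaging over $\theta$ proves privacy.

Next, $s-\bar z=(Ky-\bar z)+XMy+v$. By (K2) and (K3), $\mathbb E[|s_t-\bar z_t|^2\mid\theta]$ tends to $c(\theta)$ and is bounded by a constant times $1+c(\theta)$. Apply dominated convergence and (K2). ∎

**Lemma 6.** Let $\Psi$ be the density of the absolutely continuous part of the spectral measure of $v$. Then
$$I_\theta(i,u)=\sup_{\tau>0}\int u^*F_i^*(\Psi+\tau I)^{-1}F_iu. \tag{7}$$
Consequently:

1. $I_\theta(i,u)\le\mu^2$ for all $\|u\|\le1$ if and only if $\Psi\succeq\mu^{-2}F_iF_i^*$ almost everywhere.
2. If $\theta$ is admissible and $\sum_{j=1}^q\|u_j\|^2\le1$, then $\mathbb E\,g_\varepsilon\big(\sum_jI_\theta(i,u_j)\big)\le\delta$.

*Proof.* Let $S$ be the spectral measure. The expression in (2) is
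$$2\operatorname{Re}\int a^*F_iu-\int a^*\,dS\,a .$$
Every bounded Borel function is a $(d\omega+\operatorname{tr}S)$-almost everywhere limit of uniformly bounded trigonometric polynomials, and the approximation can preserve conjugate symmetry. So the supremum may be taken over bounded Borel functions $a$.

We may set $a=0$ on a symmetric Lebesgue-null set carrying the singular part of $S$. Pointwise maximization and monotone convergence give "$\le$" in (7). Truncations of $a=(\Psi+\tau I)^{-1}F_iu$ give "$\ge$".

Statement 1 follows because $F_i^*(\Psi+\tau I)^{-1}F_i\preceq\mu^2I$ is equivalent to $F_iF_i^*\preceq\mu^2(\Psi+\tau I)$.

For statement 2, put
$$J_\tau=\mathbf 1_{\{|F_i|\le1/\tau\}}F_i^*(\Psi+\tau I)^{-1}F_i .$$
This function is bounded, and $\int u^*J_\tau u$ increases to $I_\theta(i,u)$ as $\tau\downarrow0$. Let $u^{(k)}(\omega)=\sum_je^{\mathrm ijk\omega}u_j(\omega)$. By the Riemann–Lebesgue lemma, as $k\to\infty$,
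$$\|u^{(k)}\|^2\to\sum_j\|u_j\|^2,\qquad\int u^{(k)*}J_\tau u^{(k)}\to\sum_j\int u_j^*J_\tau u_j .$$
Hence $\liminf_kI_\theta(i,u^{(k)})\ge\sum_jI_\theta(i,u_j)$ for every $\theta$. Apply (4) to $u^{(k)}/\max(1,\|u^{(k)}\|)$ and use Fatou's lemma. ∎

## 4. Proof of Theorem 1

Let $T\to\infty$ along a sequence on which the average error tends to $\operatorname{MSE}(\mathcal M)$. All sequence spaces in this section carry the product topology.

### Step 1. Extracting a random design

For an input $y$ and an output $s$, define
$$\zeta_t(y,s)=(\xi_t,e_t)=\big((\tilde My)_t,\ s_t-(\tilde Ky)_t\big)\quad\text{for }0\le t<T,$$
and put $\zeta_t=0$ for all other $t\in\mathbb Z$. The empirical covariance
$$R_T(k)=\frac1T\sum_{t\in\mathbb Z}\zeta_{t+k}\zeta_t^\top$$
is a positive semidefinite sequence.

Let $y$ follow the model and let $s=\mathcal M(y)$. By (K2), $\mathbb E\|e\|^2/T\to\operatorname{MSE}(\mathcal M)-V_0$. Since $|R_T(k)|\le\|\zeta\|^2/T$, the laws of $R_T$ are tight. Pass to a subsequence on which $R_T$ converges in law to a random covariance sequence $R$. Almost surely, $R$ has the following two properties.

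- $R^{\xi\xi}(k)=\mathbf 1_{\{k=0\}}I$, by the law of large numbers.
- $R^{e\xi}(k)=0$ for $k<0$. Indeed, causality makes the terms $e_{t+k}\xi_t^\top$ martingale differences, so $\mathbb E|R_T^{e\xi}(k)|^2\le p\,\mathbb E\|e\|^2/T^2\to0$.

Given $R$, let $Z=(Z^\xi,Z^e)$ be a centered stationary Gaussian process with covariance $R$. Projecting $Z^e$ onto the white noise $Z^\xi$ gives
$$Z^e=XZ^\xi+v. \tag{8}$$
Here $X$ has impulse response $R^{e\xi}(k)$, so it is causal and, by Bessel's inequality, square-summable. Given $R$, the process $v$ is stationary, Gaussian and independent of $Z^\xi$.

Thus $R$ determines a design $\theta$ measurably, with $c(\theta)=\operatorname{tr}R^{ee}(0)$. By Fatou's lemma,
$$\mathbb E\,c(\theta)\le\operatorname{MSE}(\mathcal M)-V_0 .$$
It remains to prove (4) whenever $\mathcal M$ is $(\varepsilon,\delta)$-DP. No further subsequence will be taken.

### Step 2. A random adjacent input

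Fix $i$ and a finitely supported $u$ with $\|u\|<1$. Let $(\eta_t)_{t\in\mathbb Z}$ be independent standard normal scalars, independent of the data and the seed. Put
$$h_t=T^{-1/2}(u*\eta)_t\,\mathbf 1_{\{0\le t<T\}},$$
and let $y'$ be $y$ with $E_ih$ added to its $i$-th component. Since $\|h\|^2\to\|u\|^2<1$ in probability, $y$ and $y'$ are adjacent with probability tending to one.

Define the statistic
$$W(\eta,\zeta)=(R_T,Z_T),\qquad Z_{T,k}=T^{-1/2}\sum_t\eta_t\,\zeta_{t+k}\quad(k\in\mathbb Z),$$
where $R_T$ is the empirical covariance of the argument $\zeta$. Apply differential privacy conditionally on $(y,\eta)$. For every measurable $\psi$ with values in $[0,1]$,
$$\mathbb E\,\psi\big(W(\eta,\zeta(y,\mathcal M(y')))\big)\le e^\varepsilon\,\mathbb E\,\psi\big(W(\eta,\zeta(y,\mathcal M(y)))\big)+\delta+o(1). \tag{9}$$

From now on, $\zeta$ means $\zeta(y,\mathcal M(y))$, which is independent of $\eta$. Given $\zeta$, the process $Z_T$ is exactly a centered stationary Gaussian process with covariance $R_T$. Therefore
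$$W(\eta,\zeta)\Rightarrow(R,Z). \tag{10}$$
This gives the limit of the right side of (9) for continuous $\psi$.

### Step 3. The limit of the left side of (9)

Put $\tilde b=\tilde M(y'-y)$ and $\tilde d=\tilde K(y'-y)$ on $[0,T)$, and extend both by zero. They depend only on $\eta$, and
$$\zeta(y,s)=\zeta(y',s)+(-\tilde b,\tilde d).$$
Given $\eta$, the vector $\tilde My'$ on $[0,T)$ has law $\mathcal N(\tilde b,I)$, whereas $\tilde My$ has law $\mathcal N(0,I)$. So the left side of (9) equals
$$\mathbb E\Big[\psi\big(W(\eta,\zeta+(-\tilde b,\tilde d))\big)\,\mathcal L_T\Big],\qquad\mathcal L_T=\exp\big(\langle\xi,\tilde b\rangle-\tfrac12\|\tilde b\|^2\big). \tag{11}$$

Let $b$ be $N_iu$ placed in the $i$-th block of $\mathbb R^p$, and let $d=G_iu$. Both sequences are absolutely summable.

For $0\le t<T$, the difference $\sqrt T\,\tilde b_t-(b*\eta)_t$ does not depend on $T$. Its root mean square is at most a constant times
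$$\sum_{k\ge0}\big|\mathbf 1_{\{k\le t\}}\tilde M(t,t-k)-M(k)\big|,$$
where $M(k)$ is the impulse response of $M$. By (K1), this sum tends to zero as $t\to\infty$. Averaging over $t$ gives
$$\mathbb E\sum_{0\le t<T}\big|\tilde b_t-T^{-1/2}(b*\eta)_t\big|^2\to0. \tag{12}$$
The same holds for $\tilde d$ and $d$.

By (12), Cauchy–Schwarz and the ergodic theorem, the following limits hold in probability for each $k$:
$$\|\tilde b\|^2\to\|b\|^2,\quad\|\tilde d\|^2\to\|d\|^2,\quad T^{-1/2}\sum_t\eta_t(\tilde b_{t+k},\tilde d_{t+k})\to(b_k,d_k).$$
Thus adding $(-\tilde b,\tilde d)$ to $\zeta$ changes $Z_{T,k}$ by $(-b_k,d_k)+o_P(1)$. It changes $R_T(k)$ by $O_P(T^{-1/2})$, because $\|\zeta\|=O_P(\sqrt T)$.

Since $\xi$ is white and independent of $\eta$, (12) also gives
$$\langle\xi,\tilde b\rangle=\sum_kb_k^\top Z^\xi_{T,k}+o_P(1).$$
The tails of this series are small uniformly in $T$, because $\mathbb E|Z^\xi_{T,k}|^2=p$ and $b\in\ell^1$. Together with (10), this shows
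$$\Big(W\big(\eta,\zeta+(-\tilde b,\tilde d)\big),\ \mathcal L_T\Big)\Rightarrow\Big(\big(R,Z+(-b,d)\big),\ \mathcal L\Big),\qquad\mathcal L=e^{\langle b,Z^\xi\rangle-\|b\|^2/2}.$$
The variables $\mathcal L_T$ are nonnegative and $\mathbb E\mathcal L_T=1=\mathbb E\mathcal L$, so they are uniformly integrable. For continuous $\psi$, (11) therefore tends to
$$\mathbb E\big[\psi(R,Z+(-b,d))\,\mathcal L\big].$$

Weighting by $\mathcal L$ shifts the white noise $Z^\xi$ by $b$ and leaves the law of $(R,v)$ unchanged. By (8), it shifts $Z$ by $(b,Xb)$. The total shift is
$$(b,Xb)+(-b,d)=(0,\ X_iN_iu+G_iu)=(0,F_iu).$$
Passing to the limit in (9), we obtain
$$\mathbb E\,\psi\big(R,Z+(0,F_iu)\big)\le e^\varepsilon\,\mathbb E\,\psi(R,Z)+\delta. \tag{13}$$
This extends from continuous to Borel $\psi$ with values in $[0,1]$, by approximation in $L^1$ of the sum of the two laws.

### Step 4. Admissibility

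The series defining $Z^e-XZ^\xi$ converges almost surely under both laws in (13). Hence the same inequality holds between the laws of $(\theta,v+F_iu)$ and $(\theta,v)$.

Enumerate the sequences in (2) as $a^1=0,a^2,\dots$. Let $m_j(\theta)$ be the maximum of the expression in (2) over the first $j$ sequences, and let $a$ be the first maximizer.

Given $\theta$, the statistic $\langle a,\cdot\rangle$ has laws $\mathcal N(t,\sigma^2)$ and $\mathcal N(0,\sigma^2)$ in the two cases, where $2t-\sigma^2=m_j$. If $\sigma>0$, then $t^2/\sigma^2\ge m_j$. If $\sigma=0$ and $m_j>0$, the two laws are mutually singular. The likelihood-ratio test with threshold $e^\varepsilon$ is measurable in $\theta$, so it yields
$$\mathbb E\,g_\varepsilon(m_j(\theta))\le\delta .$$
Letting $j\to\infty$ proves (4) for this $u$. Lower semicontinuity and Fatou's lemma extend (4) to all $\|u\|\le1$.

This proves the first assertion, and Lemma 5 gives the formula for $V$.

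The argument never used that the same mechanism is run at each horizon. If $V(\varepsilon,\delta)<\infty$, choose DP mechanisms $\mathcal M_j$ and horizons $T_j\to\infty$ whose average errors tend to $V(\varepsilon,\delta)$. The resulting random design attains the infimum. ∎

## 5. Proof of Theorem 2

### 5.1 Attainment and duality

For positive semidefinite matrices $Q_1,\dots,Q_n$, semidefinite duality gives
$$\min\{\operatorname{tr}\Psi:\Psi\succeq Q_i\ \forall i\}=\max\Big\{\sum_i\operatorname{tr}(\Lambda_iQ_i):\Lambda_i\succeq0,\ \sum_i\Lambda_i=I\Big\}.$$
Both problems are strictly feasible, so both optima are attained. Apply this with $Q_i=\mu^{-2}F_iF_i^*$. Select optimizers measurably for $\omega\in(0,\pi)$ and extend them by conjugation. This gives
$$\Delta(\mu)=\inf_X\max_\Lambda\mathcal J(X,\Lambda),\qquad\mathcal J(X,\Lambda)=\|X\|^2+\mu^{-2}\sum_i\int\operatorname{tr}(F_i^*\Lambda_iF_i).$$
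The function $X\mapsto\max_\Lambda\mathcal J(X,\Lambda)$ is finite, strictly convex, lower semicontinuous and coercive on $\mathcal H_2$. It has a unique minimizer $X^\circ$, so (P) is attained.

The set of weights $\Lambda$ is convex and weak-$*$ compact in $L^\infty$. The function $\mathcal J$ is affine and weak-$*$ continuous in $\Lambda$, and convex and continuous in $X$. Sion's minimax theorem [15] therefore allows the two optimizations to be exchanged. The outer maximum is attained by upper semicontinuity. This proves (D), and for any maximizer $\Lambda$ the $i$-th inner minimizer is $X_i^\circ$.

### 5.2 Part (a)

By Lemmas 5 and 6, a minimizer of (P) is $\mu$-GDP and has error $V_0+\Delta(\mu)$. On each finite horizon, its output laws on adjacent inputs are Gaussian shifts of size at most $\mu$. So it is also $\frac{\mu^2}2$-zCDP.

Conversely, either privacy notion implies $(\varepsilon,\delta_\varepsilon)$-DP for all $\varepsilon>\mu^2/2$, where
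$$\delta_\varepsilon=\exp\Big(-\frac{(\varepsilon-\mu^2/2)^2}{2\mu^2}\Big).$$
For GDP this is the Gaussian tail bound. For zCDP it is [13, Proposition 1.3].

Let $\theta$ be the random design of Theorem 1. For $\|u\|\le1$ and $m>\mu^2$,
$$\Pr(I_\theta(i,u)\ge m)\le\delta_\varepsilon/g_\varepsilon(m).$$
Integrating (3) shows that $\log g_\varepsilon(m)\sim-\varepsilon^2/(2m)$ as $\varepsilon\to\infty$, so the right side tends to zero. Thus $I_\theta(i,u)\le\mu^2$ almost surely.

By separability and lower semicontinuity, this holds almost surely for all $\|u\|\le1$ simultaneously. By Lemma 6, $(X,\Psi)$ is almost surely feasible for (P). Hence $c(\theta)\ge\Delta(\mu)$. ∎

### 5.3 Part (b)

The upper bound follows from (a). The lower bound needs two lemmas. The first reduces the problem to one scalar per participant.

**Lemma 7.** If $\Delta_i>0$, then $\alpha_i\ge\mu^2/(\mu^2+\nu^2)$. For each such $i$ there are fixed sequences $u_{i1},\dots,u_{iq}$ with $\sum_j\|u_{ij}\|^2=1$ such that every design satisfies
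$$c(\theta)\ge\sum_{i:\Delta_i>0}\frac{\Delta_i}{1+\alpha_i(r_i-1)},\qquad r_i=\mu^{-2}\sum_jI_\theta(i,u_{ij}). \tag{14}$$
The denominators are positive, and a term with $r_i=\infty$ is read as zero.

*Proof.* Put $F_i^\circ=G_i+X_i^\circ N_i$. By definition,
$$\|X_i^\circ\|^2=(1-\alpha_i)\Delta_i,\qquad\|\Lambda_i^{1/2}F_i^\circ\|^2=\mu^2\alpha_i\Delta_i .$$
Optimality of $X_i^\circ$ in (D) gives
$$\langle X_i^\circ,Y\rangle+\mu^{-2}\langle\Lambda_iF_i^\circ,YN_i\rangle=0\qquad\text{for all }Y\in\mathcal H_2. \tag{15}$$
Take $Y=X_i^\circ$ and use $\Lambda_i^2\preceq\Lambda_i$. This gives $\|X_i^\circ\|\le\mu^{-2}\nu\|\Lambda_i^{1/2}F_i^\circ\|$, that is, $1-\alpha_i\le\alpha_i\nu^2/\mu^2$. The first claim follows.

Let $u_{ij}$ be the columns of $F_i^{\circ*}\Lambda_i^{1/2}/(\mu\sqrt{\alpha_i\Delta_i})$, and let $l_j$ be the columns of $\Lambda_i^{1/2}$. Consider a design with filter $X$, with $\Psi$ as in Lemma 6, and with $r_i<\infty$. Put $P_i=\int\operatorname{tr}(\Lambda_i\Psi)$.

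Apply Cauchy–Schwarz with the weight $\Psi+\tau I$, use (7), and let $\tau\downarrow0$. This gives
$$\mu^{-2}\langle\Lambda_iF_i^\circ,F_i\rangle=\frac{\sqrt{\alpha_i\Delta_i}}\mu\sum_j\int l_j^*F_iu_{ij}\le\sqrt{\alpha_i\Delta_i\,r_i\,P_i}.$$
Now take $Y=X_i-X_i^\circ$ in (15):
$$\begin{aligned}\Delta_i&=\langle X_i^\circ,X_i\rangle+\mu^{-2}\langle\Lambda_iF_i^\circ,F_i\rangle\\&\le\sqrt{(1-\alpha_i)\Delta_i}\,\|X_i\|+\sqrt{\alpha_i\Delta_ir_i}\,\sqrt{P_i}\\&\le\sqrt{\Delta_i(1-\alpha_i+\alpha_ir_i)}\,\sqrt{\|X_i\|^2+P_i}.\end{aligned}$$
So $\|X_i\|^2+P_i$ is at least the $i$-th term of (14). Since $\sum_i\Lambda_i=I$, we have $\sum_i(\|X_i\|^2+P_i)\le c(\theta)$. ∎

The second lemma bounds what randomization can gain. Write $g=g_\varepsilon$ and $\beta=\lambda\mu^2$.

**Lemma 8.** If $\varepsilon\ge1$ or $\lambda\le1/8$, then
$$\frac{1-\delta}{1-g(r\mu^2)}\ge1+\beta(r-1)\qquad\text{for all }r\ge0. \tag{16}$$

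*Proof.* Let $H=1/(1-g)$ and $h=g'/(1-g)$, so that $h(\mu^2)=\lambda$ and $H'=hH$. Inequality (16) says that $H$ lies above its tangent at $\mu^2$. By (3),
$$\chi(m):=-\frac{g''(m)}{g'(m)}=\frac18+\frac1{2m}-\frac{\varepsilon^2}{2m^2}.$$
Also,
$$H''=hH\,(2h-\chi),\qquad\frac1{h(m)}=\int_m^\infty\exp\Big(-\int_m^t\chi(x)\,dx\Big)dt .$$

On $(\varepsilon^2,\infty)$ we have $\chi>1/8$. Hence $h>1/8$ on $[\varepsilon^2,\infty)$.

On $(0,\varepsilon^2]$, the function $\chi$ increases to $1/8$. For $m$ in this interval, $\chi(t)\ge\chi(m)$ for all $t\ge m$, and so $h(m)\ge\max(\chi(m),0)$. Thus $H$ is convex on $[0,\varepsilon^2]$.

If $\varepsilon\ge1$, then $\chi\le\frac18+\frac1{8\varepsilon^2}\le\frac14<2h$ on $[\varepsilon^2,\infty)$. So $H$ is convex everywhere.

If $\lambda\le1/8$, then $\mu^2<\varepsilon^2$, and for $m\ge\varepsilon^2$ we have
$$H'(m)\ge H(\mu^2)/8\ge H'(\mu^2).$$
In both cases $H$ lies above its tangent at $\mu^2$. ∎

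We now finish part (b). Let $\theta$ be admissible. By Lemma 6, each $r_i$ in (14) satisfies $\mathbb E\,g(r_i\mu^2)\le\delta$. Put
$$f_\alpha(r)=\frac1{1+\alpha(r-1)},\qquad f_\alpha(\infty)=0 .$$

*Suppose $\alpha_i\ge\beta$.* By (16),
$$\mathbb Ef_\beta(r_i)\ge\frac{1-\mathbb E\,g(r_i\mu^2)}{1-\delta}\ge1 .$$
The quantity $(f_\alpha(r)-1)/\alpha=-(r-1)/(1+\alpha(r-1))$ is nondecreasing in $\alpha$, including at $r=\infty$. Hence $\mathbb Ef_{\alpha_i}(r_i)\ge1$.

*Suppose $\alpha_i<\beta$.* For $r\le1$ we have $f_{\alpha_i}(r)\ge1$. For $r\ge1$, (16) gives $f_{\alpha_i}(r)\ge f_\beta(r)\ge1-g(r\mu^2)$. Hence $\mathbb Ef_{\alpha_i}(r_i)\ge1-\delta$.

Take expectations in (14) and apply Theorem 1. This proves (5), and it proves (6) when all $\alpha_i\ge\beta$. By Lemma 7, that condition follows from $\lambda(\mu^2+\nu^2)\le1$. ∎

### 5.4 Part (c)

Take $n=1$. Let $x$ and the measurement noise be scalar and white, each with variance $1/2$. Let $y$ be their sum, $z=2x$ and $E_1=\nu$. Then $K=M=1$, and (P) gives
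$$\Delta(\sqrt m)=\frac{\nu^2}{m+\nu^2}.$$

For $0\le t\le\delta$, define $m(t)$ by $t+(1-t)g(m(t))=\delta$. With probability $t$, release $y$ itself. Otherwise use the optimal $\sqrt{m(t)}$-GDP design, which releases zero if $m(t)=0$. This mechanism is $(\varepsilon,\delta)$-DP, and its error exceeds $V_0$ by
$$\frac{(1-t)\,\nu^2}{m(t)+\nu^2}.$$
Since $m'(0)=-1/\lambda$, the logarithmic derivative of this expression at $t=0$ is
$$-1+\frac1{\lambda(\mu^2+\nu^2)}.$$
It is negative when $\lambda(\mu^2+\nu^2)>1$, so (6) then fails.

At $t=\delta$ the excess error is $1-\delta$, while $\Delta(\mu)\to1$ as $\nu\to\infty$. So the factor in (5) is sharp. ∎

## 6. Proof of Theorem 3

Let $d_i$ be the common scalar denominator of $G_i$ and $N_i$ given by the Kalman filter. It has degree at most $\dim x_i$ and no zeros on the circle. By a Schur complement, the $i$-th constraint of (P) is equivalent to
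$$\begin{bmatrix}\Psi&d_iF_i\\(d_iF_i)^*&\mu^2|d_i|^2I\end{bmatrix}(\omega)\succeq0\qquad\text{for all }\omega .$$
This is a matrix trigonometric polynomial of degree at most $k+\dim x_i$, and it is affine in the unknown coefficients.

By the matrix Fejér–Riesz theorem, such a polynomial is nonnegative exactly when its coefficients are the sums along the block diagonals of a positive semidefinite matrix. This gives the semidefinite program. The lower bound on $\Delta^{(k)}$ is immediate.

For the upper bound, let $(X,\Psi)$ solve (P). Let $\kappa$ be the Fejér–Korovkin kernel, which is the multiple of
$$\Big|\sum_{j=0}^k\sin\frac{(j+1)\pi}{k+2}\,e^{\mathrm ijt}\Big|^2$$
with $\int\kappa=1$. It satisfies $\int\kappa(t)\cos t=\cos\frac\pi{k+2}$, and hence
$$\int\kappa(t)\,|1-e^{\mathrm it}|^2\le\frac{\pi^2}{(k+2)^2}.$$

Write $\star$ for convolution in frequency. The filter $X'=\kappa\star X$ has lags $0,\dots,k$ only, and $\|X'\|\le\|X\|$. With $F_i'=G_i+X_i'N_i$,
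$$(F_i'-\kappa\star F_i)(\omega)=\int\kappa(t)\,[\,I\ \ X_i(\omega-t)\,]\,\big(\Gamma_i(\omega)-\Gamma_i(\omega-t)\big)\,\frac{dt}{2\pi}.$$
The last factor has operator norm at most $\ell\,|1-e^{\mathrm it}|$. By Cauchy–Schwarz,
$$\mu^{-2}\|(F_i'-\kappa\star F_i)(\omega)\|_{\rm op}^2\le\psi(\omega):=\frac{\pi^2\ell^2}{\mu^2(k+2)^2}\big(1+(\kappa\star|X|^2)(\omega)\big).$$
The function $\psi$ is a trigonometric polynomial of degree at most $k$. By Jensen's inequality,
$$(\kappa\star F_i)(\kappa\star F_i)^*\preceq\kappa\star(F_iF_i^*)\preceq\mu^2\,\kappa\star\Psi .$$

Therefore, for every $\tau>0$, the filter $X'$ and the spectrum
$$\Psi'=(1+\tau)\,\kappa\star\Psi+(1+1/\tau)\,\psi I$$
are feasible for the restricted program. Their cost is at most
$$(1+\tau)\Delta(\mu)+(1+1/\tau)\,\frac{q\pi^2\ell^2(1+\Delta(\mu))}{\mu^2(k+2)^2}.$$
Optimizing over $\tau$ proves the bound. ∎

## 7. Proof of Theorem 4

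Let $y_{i,t}$ be the sum of a scalar white signal $a_{i,t}$ of variance $1-\sigma^2$ and measurement noise of variance $\sigma^2$. Take $E_i=\rho$ and
$$z_t=\frac1{(1-\sigma^2)\sqrt n}\sum_{i=1}^n\sum_{j=0}^{n-1}a_{i,\,t-in-j}.$$
Shift registers realize this system in the model of Section 1. Each $y_i$ is standard white noise, so $M_i=1$. Each $K_i$ is a delayed moving sum. All the $K_i$ have the same modulus, with
$$\|K_i\|=1,\qquad\|K_i\|_\infty^2=n .$$
Put $\gamma=\rho^2/\mu^2$, choose $\sigma=\gamma$, and let $\gamma\to0$. Then $V_0=n\sigma^2/(1-\sigma^2)=o(\gamma)$.

**The new design.** The pair $X=0$, $\Psi=\gamma|K_1|^2$ is feasible for (P). Hence
$$V_0+\Delta(\mu)\le(1+o(1))\gamma .$$

**White output perturbation.** With filters $K_i+X_i$, the error above $V_0$ is at least
$$\|X\|^2+\gamma\max_i\|K_i+X_i\|_\infty^2 .$$
If this is $O(\gamma)$, then $X\to0$ in $L^2$. The supremum norm is lower semicontinuous under $L^2$ convergence, so the error is at least $(1-o(1))n\gamma$.

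**Static aggregation.** After rescaling, the mechanism sees $Qy_t$ plus standard white noise. Privacy requires each column of $Q$ to have norm at most $\mu/\rho$.

Given these observations, the vectors $y_t$ are independent over time, with covariance $(I+Q^\top Q)^{-1}$. In $\bar z_t$, no two terms have the same time index. By (K2), the error above $V_0$ is at least
$$\sum_i\big[(I+Q^\top Q)^{-1}\big]_{ii}\ge\sum_i\frac1{1+(Q^\top Q)_{ii}}\ge\frac{n\gamma}{1+\gamma}.$$
Taking $\gamma$ small proves the theorem. ∎

For $E_i=\rho_iI$, the factor $n$ is the largest possible. Input perturbation followed by $K+X^\circ M$ has excess error
$$\|X^\circ\|^2+\mu^{-2}\sum_i\|F_i^\circ\|^2\le n\,\Delta(\mu).$$

## 8. Identical participants and the traffic example

For identical participants, Degue and Le Ny [3] proposed summing the measurements before adding noise. The lower bounds above show when no mechanism can improve on this.

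**Corollary 9.** Suppose all participants have the same matrices $A,B,C,D,L,E$. Apply a Kalman filter to
$$\sum_iy_{i,t}+\mu^{-1}Ew_t',$$
where $w'$ is independent standard white Gaussian noise. The error of this mechanism is $V_0+\Delta(\mu)$. Hence it is optimal among all causal $\mu$-GDP mechanisms, and among all causal $(\varepsilon,\delta)$-DP mechanisms whenever (6) holds.

*Proof.* The objective of (D) is concave and symmetric in the $\Lambda_i$, so $\Lambda_i=I/n$ is optimal. Thus
$$\Delta(\mu)=\min_{Y\in\mathcal H_2}\big\{n\|Y\|^2+\mu^{-2}\|G_1+YN_1\|^2\big\}. \tag{17}$$
For the minimizer $Y$, the filter $K_1+YM_1$ applied to the noisy sum has error $V_0+\Delta(\mu)$. The Kalman filter does at least as well. It cannot do better by Theorem 2(a), since the noisy sum is $\mu$-GDP. ∎

By (17) and the envelope theorem, $\alpha_i=d\log\Delta/d\log(\mu^{-2})$ wherever this derivative exists.

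Consider the traffic example of [1]. There are $n=200$ vehicles modeled as double integrators, with unit sampling period and unit noise variances. Positions are protected with $\rho=100$ m, and the target is the average velocity. The privacy parameters are $\varepsilon=\ln3$ and $\delta=0.05$, so $\mu\approx0.796$.

After dividing all covariances by $n$, the noisy sum is the single-vehicle model with measurement variance
$$r=1+\frac{\rho^2}{n\mu^2}\approx79.9 .$$
Substitution in the Riccati equation shows that the filtered covariance of this model is
$$\begin{bmatrix}f^2(2f+1)/4&f^2/2\\f^2/2&f\end{bmatrix},\qquad f=\frac{\sqrt{1+8\sqrt r}-1}2\approx3.757 .$$
Therefore $V_0=1/n$ and $\Delta(\mu)=(f-1)/n$. Moreover,
$$\alpha_i=\frac{r-1}{\sqrt r\,(2f+1)(f-1)}\approx0.38,\qquad\lambda\mu^2\approx0.10 .$$
Since $\varepsilon\ge1$ and $\alpha_i>\lambda\mu^2$, Theorem 2(b) gives
$$V(\ln3,\,0.05)=f/200 .$$
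The smallest root mean squared error of any causal $(\ln 3,0.05)$-DP mechanism is thus about $0.137$ m/s, or $0.49$ km/h.

For comparison, [1] reports $2.31$ km/h for its redesigned output-perturbation filter. It also prints $0.31$ km/h for compensated input perturbation, which would lie below our bound. That figure appears to be in m/s: the Riccati formula above, with the input noise used in [1], gives about $0.30$ m/s.
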